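\documentclass[pre,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4}

\begin{document}

\title{Flux freezing and nonuniversal critical slowing down\\
in three-dimensional ${\mathbb Z}_N$ gauge models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the slowest mode of the local relaxational dynamics of
three-dimensional (3D) lattice ${\mathbb Z}_N$ gauge models with
$N\ge5$, whose transitions belong to the inverted XY (IXY) universality
class. Their critical relaxation time $\tau$ has been conjectured to
diverge as $L^z$ with a universal exponent, estimated to be
$z=2.59(3)$. We find that on periodic lattices it diverges much faster,
because the total integer flux can change only through large monopole
pairs, which are rare at criticality. For the Metropolis dynamics we
prove that $\tau\ge cL^2s_L(1-s_L)/p_L$, where $s_L$ is the equilibrium
weight of the positive-flux sectors and $p_L$ is the small probability
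of an unpaired monopole. Standard static scaling then shows that the
exponent of $\tau$ is at least $2D_N-4$, where $D_N$ is the dimension of
the charge-$N$ operator at the XY fixed point. This bound is about $6.9$
for $N=6$ and $12.4$ for $N=8$, and it is unbounded in $N$. For a
${\mathbb Z}_N$ model with monopole fugacity $y\le L^{-5}$ we prove,
with no scaling assumption, that $\tau\ge c\,y^{-2}L^{N-4}/(\ln L)^N$ at
a pseudocritical coupling. The value $2.59$ can thus describe only the
relaxation within a flux sector.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Lattice gauge models can undergo continuous transitions that have no
local order parameter~\cite{BPV-rev}. The 3D ${\mathbb Z}_N$ gauge
models with $N\ge5$ are standard examples. Their static critical
behavior is that of the IXY model, the dual of the XY model, which also
describes the transition of superconductors~\cite{DH-81}. According to
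the theory of dynamic critical phenomena~\cite{HH-77}, the relaxation
time of a critical system of size $L$ grows as $\tau\sim L^z$. For a
local relaxational dynamics without conservation laws, $z$ should depend
only on the static universality class.

Bonati, Panagopoulos, and Vicari~\cite{BPV} studied the Metropolis
dynamics of the ${\mathbb Z}_6$ and ${\mathbb Z}_8$ models on periodic
lattices with $L\le64$. They obtained $z=2.59(3)$ from the relaxation of
the energy after a quench. They identified this exponent with that of
the slowest modes of the Markov chain, and conjectured that it holds at
all IXY transitions. It is still the reference value, see, e.g.,
Ref.~\cite{BV-26}. On the analytical side, the best general result for
local reversible dynamics at a critical point is the bound
$z\ge2$~\cite{MSW}. Exponentially slow mixing is known in the deconfined
phase of ${\mathbb Z}_2$ gauge models~\cite{Slow}, but that result does
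not concern the transition.

In this paper we show that the models and the algorithm of
Ref.~\cite{BPV} have a much slower mode. The flux of a ${\mathbb Z}_N$
gauge field is conserved only modulo $N$, because $N$ flux lines can end
on a monopole. Monopoles are irrelevant at the transition, so a large
periodic system has a well-defined integer flux, which is a multiple of
$N$. Nonzero values keep a finite probability as $L\to\infty$. To change
the flux, the dynamics must separate a monopole pair by a distance of
order $L$. The more irrelevant the monopoles, the slower this process.

Our main result is the bound
\begin{equation}
z_*\equiv\liminf_{L\to\infty}\frac{\ln\tau}{\ln L}\ \ge\ 2D_N-4,
\label{main}
\end{equation}
where $D_N$ is the scaling dimension of the monopole operator. It gives
$z_*\gtrsim6.9$ for $N=6$ and $z_*\gtrsim12.4$ for $N=8$. Since
$D_N\sim N^{3/2}$, no single exponent can govern $\tau$ throughout the
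IXY class.

The derivation has two parts of different status. The dynamical part is
a theorem, valid at every coupling, which bounds $\tau$ by two
equilibrium probabilities. Their size dependence is then obtained from
the static renormalization group (RG). This second step is not a
mathematical proof; it rests on the same RG picture that places the
models in the IXY class. We therefore also prove a bound of the same
form with no scaling assumption, for a model in which the monopole
fugacity is small. We do not obtain an upper bound on $\tau$, nor a more
precise value of the exponent within a flux sector.

Several ingredients have precedents. Frozen topological sectors are
familiar in asymptotically free theories~\cite{DMV-04} and in the
two-dimensional Coulomb gas~\cite{FBH-15}. A frozen emergent flux was
recently observed in the photon phase of a four-dimensional
${\mathbb Z}_4$ gauge model~\cite{Yamaguchi}. The emergence of flux
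conservation from irrelevant monopoles is central to deconfined
criticality~\cite{Senthil}. The static role of this perturbation has
been studied in clock models~\cite{Clock} and in ${\mathbb Z}_N$ gauge
models~\cite{ADLT}. For the spin dynamics of clock models,
Ref.~\cite{SLY} found a second dynamic exponent, only slightly larger
than the usual one. To our knowledge, the consequence (\ref{main}) for
the gauge dynamics has not been noticed.

The plan of the paper is the following. Section~\ref{model} defines the
models and their monopoles. In Sec.~\ref{dyn} we prove a general lower
bound on the relaxation time. In Sec.~\ref{flux} we apply it to the flux
and derive Eq.~(\ref{main}). Section~\ref{rig} contains the proof at
small fugacity, and Sec.~\ref{conclu} our conclusions.

\section{The ${\mathbb Z}_N$ gauge model and its monopoles}
\label{model}

We consider a periodic cubic lattice of even size $L\ge4$, with link
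variables $\lambda_l=e^{2\pi in_l/N}$, $N\ge5$. The Gibbs weight is
$e^{-H}$, with
\begin{equation}
H=-K\sum_p{\rm Re}\,\Pi_p ,
\label{ham}
\end{equation}
where $\Pi_p$ is the oriented product of the links around the plaquette
$p$. The transition occurs at $K_c=3.00683(7)$ for $N=6$ and
$K_c=5.12829(13)$ for $N=8$~\cite{Borisenko}. The finite-size scaling
(FSS) variable is $\Upsilon=(K_c-K)L^{1/\nu}$, with $\nu\approx0.6717$.

Following Ref.~\cite{DT-80}, we define an integer flux $m_p$ on each
positively oriented plaquette and a charge $q_x$ in each elementary cube
$x$ by
\begin{eqnarray}
&&\Pi_p=e^{2\pi im_p/N},\qquad -N/2<m_p\le N/2,\nonumber\\
&&Nq_x=({\rm div}\,m)_x .
\label{mq}
\end{eqnarray}
Here ${\rm div}\,m$ is the outward flux through the six faces of the
cube. The product of the $\Pi_p$ over any closed surface is one. Hence
$q_x$ is an integer, and the total flux through any lattice plane is a
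multiple of $N$.

The dual model is obtained by imposing the second relation in
Eq.~(\ref{mq}) with an angle $\theta_x$ in each cube. The terms with
$q\equiv0$ define a U(1)-symmetric spin model. A monopole is an
insertion of $e^{\pm iN\theta_x}$, whose dimension at the XY fixed point
is $D_N$. The large-charge expansion~\cite{HORW} gives
\begin{equation}
D_N\simeq c_{3/2}N^{3/2}+c_{1/2}N^{1/2}-0.0937 ,
\label{largeq}
\end{equation}
which is known to be accurate down to small charges~\cite{Hasenbusch}.
The estimates $D_3=2.1083(2)$ and $D_4=3.1120(3)$ of
Ref.~\cite{Hasenbusch} fix $c_{3/2}\approx0.3315$ and
$c_{1/2}\approx0.277$, so that
\begin{equation}
D_5\approx4.23,\qquad D_6\approx5.46,\qquad D_8\approx8.19 .
\label{dims}
\end{equation}
The earlier direct estimates of Ref.~\cite{BCO} are about 1\% larger,
and would slightly strengthen our bounds.

\section{A lower bound on the relaxation time}
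\label{dyn}

\subsection{Local Metropolis dynamics}
\label{metro}

We use the scalar product $(f,g)=\langle fg\rangle$ of the Gibbs
distribution and its norm. The symbols $c$ and $C$ denote positive
constants that do not depend on $L$. They may depend on $N$, and are
uniform for $K$ in a compact subset of $(0,\infty)$.

Two links are called neighbors if they share a plaquette. Each link has
12 neighbors, and the distance between links is the number of steps
between neighbors. The links are divided into six classes, according to
their direction and the parity of their starting site. Links of the same
class are never neighbors, while each link has a neighbor in every other
class.

The Metropolis update $P_l$ proposes $n_l\to n_l\pm1$ with equal
probabilities, and accepts with probability ${\rm Min}[1,e^{-\Delta
H}]$. We consider two evolution operators:
\begin{equation}
S_t=e^{-t\sum_l(1-P_l)}\quad{\rm and}\quad S_t=(U_6\cdots U_1)^t,
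\end{equation}
where $U_a=\prod_{l\in a}P_l$ updates the class $a$. The first is the
update in random order. The second is the checkerboard algorithm of
Ref.~\cite{BPV}. In both cases $\tau$ is the smallest $t$ such that
$\|S_tF\|\le\|F\|/e$ for all $F$ with $\langle F\rangle=0$. For the
random order, $\tau$ is the inverse spectral gap, i.e., the exponential
autocorrelation time.

Let $E_l$ be the conditional average over $n_l$ at fixed values of the
other links, and let $E_a=\prod_{l\in a}E_l$. The $E_l$ are orthogonal
projectors, and two of them commute unless their links are neighbors.
Each $P_l$ is a self-adjoint contraction with $P_lE_l=E_lP_l=E_l$, so
that $0\le1-P_l\le2(1-E_l)$. We define
\begin{equation}
{\cal E}(F)=\sum_l\|(1-E_l)F\|^2 .
\end{equation}

The result of this section states that a quantity relaxes slowly if it
can be read off from either of two distant regions.

\medskip\noindent{\bf Theorem 1.} {\em Let $f$ and $g$ depend on two
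sets of links at distance $d\ge2$, and let $\epsilon=\|f-g\|$. If
$0<\epsilon^2\le{\rm Var}(f)/196$, then for both dynamics}
\begin{equation}
\tau\ge c\,d^2\,{\rm Var}(f)/\epsilon^2 .
\label{thm1}
\end{equation}

The factor $d^2$ has the same origin as the bound $z\ge2$, and related
estimates are known for frustration-free
Hamiltonians~\cite{MSW,GH-16,KL}. What we need is that this factor
multiplies $\epsilon^{-2}$, and that it survives for the checkerboard
sweep, which is not reversible.

\subsection{Construction of a slow mode}
\label{slow}

We use the following form of the detectability lemma~\cite{AALV}, with
the proof of Ref.~\cite{AAV}.

\medskip\noindent{\bf Lemma 1.} {\em Let $R_l$ be orthogonal projectors
that commute unless their links are neighbors, and let $R_a=\prod_{l\in
a}R_l$. Suppose that $\|(1-R_a)u\|\le\delta$ for the distinct classes
$a=a_1,\ldots,a_k$. Then $v=R_{a_k}\cdots R_{a_1}u$ satisfies}
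\begin{equation}
\|v-u\|\le6\delta,\quad
\sum_{l\in a_1\cup\cdots\cup a_k}\|(1-R_l)v\|^2\le C\delta^2 .
\end{equation}

{\em Proof.} Let $v_0=u$ and $v_i=R_{a_i}v_{i-1}$. By induction
$\|v_i-u\|\le i\delta$. Therefore
\begin{equation}
\|u\|^2-\|v\|^2=\sum_i\|(1-R_{a_i})v_{i-1}\|^2\le91\,\delta^2 .
\label{loss}
\end{equation}
Now apply the $R_l$ one at a time, and let $e_l$ be the norm of the
change produced by $R_l$. The left-hand side of Eq.~(\ref{loss}) equals
$\sum_le_l^2$. The component of the vector along $1-R_l$ vanishes just
after $R_l$ is applied. A later projector $R_{l'}$ does not increase its
norm if it commutes with $R_l$, and otherwise increases it by at most
$e_{l'}$. Thus $\|(1-R_l)v\|$ is at most the sum of $e_{l'}$ over the
neighbors of $l$. The Schwarz inequality gives the claim with
$C=144\times91$. $\Box$

\medskip\noindent{\bf Lemma 2.} {\em For $f$ and $g$ as in Theorem 1
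there is a function $F$ such that}
\begin{equation}
\langle F\rangle=\langle f\rangle,\quad\|F-f\|\le7\epsilon,\quad
{\cal E}(F)\le C\epsilon^2/d^2 .
\label{lem2}
\end{equation}

{\em Proof.} For $1\le r\le d$, let $f_r$ be the conditional average of
$f$ given all links at distance $\ge r$ from the support of $f$. Since
only neighbors interact, $f_r$ depends only on the links at distance
exactly $r$. The differences $f-f_1$, $f_1-f_2$, \ldots\ are mutually
orthogonal. Moreover, $f_d$ is the best approximation to $f$ by a
function of the links at distance $\ge d$, and $g$ is such a function.
Hence
\begin{equation}
\|f-f_r\|\le\epsilon,\qquad\sum_{r=1}^{d-1}\|f_r-f_{r+1}\|^2\le\epsilon^2 .
\end{equation}
Let $E_{a,r}$ be the product of the $E_l$ over the links of class $a$ at
distance $r$. These projectors commute at fixed $a$, and
$E_{a,r}f_{r'}=f_{r'}$ for $r'\ne r$. It follows that
\begin{equation}
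(1-E_a)f_r=(1-E_{a,r})f_r=(1-E_{a,r})(f_r-f_{r+1}).
\end{equation}
These vectors are orthogonal for different $r$, since $1-E_{a,r}$ fixes
the $r$th one and annihilates the others. The average
$u=(d-1)^{-1}\sum_{r=1}^{d-1}f_r$ therefore obeys
\begin{equation}
\|u-f\|\le\epsilon,\qquad\|(1-E_a)u\|\le\epsilon/(d-1)
\end{equation}
for all six classes. By Lemma 1, $F=E_6\cdots E_1u$ has the required
properties. $\Box$

\subsection{Evolution of the slow mode}
\label{sweeps}

\noindent{\bf Lemma 3.} {\em For both dynamics and every $F$,}
\begin{equation}
\|S_tF-F\|^2\le C\,t\,{\cal E}(F).
\label{lem3}
\end{equation}

{\em Proof.} For the random order this follows from the spectral
theorem, using $(1-e^{-x})^2\le x$ and $1-P_l\le2(1-E_l)$.

For the checkerboard order we must allow for the eigenvalue $-1$ of
$P_l$. At fixed neighbors, $P_l$ is an irreducible walk on ${\mathbb
Z}_N$. It has the eigenvalue $-1$ only if $N$ is even and no proposal is
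rejected, which means that the sum of the four staples of $l$ vanishes.
The eigenvector is then $(-1)^{n_l}$. Let $R_l$ project on the
eigenvalues $\pm1$ of $P_l$. We first show that, for neighbors $l$ and
$l'$,
\begin{equation}
\|(1-E_l)h\|^2\le C\|(1-R_l)h\|^2+C\|(1-R_{l'})h\|^2 .
\label{local}
\end{equation}
Fix all other links, and regard $h$ as an $N\times N$ table in
$(n_l,n_{l'})$. There are finitely many local environments, so it
suffices to show that $h$ is constant when the right-hand side vanishes.
The staple sum of $l$ vanishes for at most one value of $n_{l'}$, and
vice versa. Thus $h$ is constant along all rows and columns, except
possibly one of each. It then takes a single value outside one cell. On
the row of that cell it has period two, so the cell has the same value.
This proves Eq.~(\ref{local}).

We extend the class index periodically, set $\delta^2={\cal E}(F)$, and
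define $u_j=U_j\cdots U_1F-F$, with $u_0=0$. Then
\begin{equation}
u_j=v_j+r_j,\quad v_j=U_ju_{j-1},\quad r_j=(U_j-1)F,
\end{equation}
where $E_jr_j=0$ and $\|r_j\|\le2\|(1-E_j)F\|\le2\delta$. Let
$b_j=\|u_{j-1}\|^2-\|v_j\|^2\ge0$. The spectrum of $P_l$ is a finite set
independent of $L$, so $1-U_j^2\ge c(1-R_j)$. This gives
\begin{eqnarray}
&&\|(1-R_j)v_j\|\le\|(1-R_j)u_{j-1}\|\le C\sqrt{b_j},\nonumber\\
&&\|(1-R_{j+1})v_j\|\le C\sqrt{b_{j+1}}+2\delta .
\end{eqnarray}
Set $\eta_j=\sqrt{b_j}+\sqrt{b_{j+1}}+\delta$, and apply Lemma 1 to
$v_j$ with the two classes $j$ and $j+1$. We obtain a vector $h$ within
$C\eta_j$ of $v_j$. By Eq.~(\ref{local}), it satisfies
\begin{equation}
\|(1-E_j)h\|^2\le\sum_{l\in j}\|(1-E_l)h\|^2\le C\eta_j^2 .
\end{equation}
Hence $\|(1-E_j)v_j\|\le C\eta_j$. Since $E_jr_j=0$,
\begin{equation}
2|(v_j,r_j)|\le C\delta\,\eta_j\le\tfrac12(b_j+b_{j+1})+C\delta^2 .
\end{equation}
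We insert this in
$\|u_j\|^2=\|u_{j-1}\|^2-b_j+2(v_j,r_j)+\|r_j\|^2$ and sum over $j\le
n$, obtaining $\|u_n\|^2\le b_{n+1}/2+Cn\delta^2$. Since
$b_{n+1}\le\|u_n\|^2$, Eq.~(\ref{lem3}) follows with $n=6t$. $\Box$

\medskip
{\em Proof of Theorem 1.} The function $F$ of Lemma 2 has ${\rm
Var}(F)\ge{\rm Var}(f)/4$. By the definition of $\tau$, we have
$\|S_\tau F-F\|^2\ge(1-1/e)^2\,{\rm Var}(F)$. Comparison with
Eqs.~(\ref{lem2}) and (\ref{lem3}) gives Eq.~(\ref{thm1}). $\Box$

\section{Freezing of the flux at the transition}
\label{flux}

\subsection{The coarse-grained flux}
\label{coarse}

The bare flux through a plane is not a slow variable, because the plane
cuts many small monopole pairs. We remove them with a multiscale sieve,
of the type used in error correction~\cite{Sieve}.

Let $\ell_k=2^k$, and measure distances between cubes in the maximum
norm. At step $k=0,1,\ldots$ we erase every set of surviving charges
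that is neutral, has diameter at most $\ell_k$, and is farther than
$\ell_k$ from all other surviving charges. Distinct sets of this kind
are disjoint. For each erased set we join its charges to one of its
cubes by shortest paths, chosen by a fixed rule. This defines an integer
plaquette field whose divergence equals the erased charges. We stop at
the largest $\ell_k\le L/40$, and call $j_p$ the sum of these fields.

The fate of a charge at step $k$ depends on the survivors within
$2\ell_k$. Thus $j_p$ depends only on the original charges within
distance $5\ell_k\le L/8$ of $p$. For each plane $x_3=h$ we define the
integer
\begin{equation}
w(h)=\frac1N\sum_{p\,\in\,\{x_3=h\}}(m_p-Nj_p).
\end{equation}
If all charges are erased, $m-Nj$ has no divergence, and $w(h)$ does not
depend on $h$. We introduce the equilibrium probabilities
\begin{eqnarray}
s_L&=&{\rm Prob}\,[\,w(0)>0\,],\nonumber\\
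p_L&=&{\rm Prob}\,[\,\hbox{some charge survives the sieve}\,].
\end{eqnarray}

Let $f$ and $g$ be the indicator functions of $w(0)>0$ and $w(L/2)>0$.
Their supports are at distance $d\ge L/4-4$. Moreover, ${\rm
Var}(f)=s_L(1-s_L)$ and $\|f-g\|^2\le p_L$. For $L\ge40$, Theorem 1
therefore gives
\begin{equation}
\tau\ \ge\ c\,L^2\,\frac{s_L(1-s_L)}{p_L}
\label{exact}
\end{equation}
whenever $p_L\le s_L(1-s_L)/196$. This inequality is exact, and its
right-hand side involves only static quantities. It also holds for any
other rule that constructs $j_p$ from the charges within distance $L/8$.

\subsection{Static scaling behavior}
\label{scaling}

We now evaluate $s_L$ and $p_L$ by RG arguments, in the FSS limit at
fixed $\Upsilon$. The result is
\begin{equation}
s_L\to{\cal S}(\Upsilon)\in(0,\tfrac12),\qquad p_L=O(L^{6-2D_N}).
\label{static}
\end{equation}
These two relations are the only nonrigorous input to Eq.~(\ref{main}).

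Consider first $s_L$. The flux $Nw$ is the U(1) charge of the dual
model, with $x_3$ as Euclidean time. The gauge model contains all
sectors of the XY model whose three winding numbers are multiples of
$N$. The weight of $w=1$ is thus the trace of $e^{-L\hat H}$ over the
states of charge $N$ on an $L\times L$ torus, summed over the ${\mathbb
Z}_N$ twists of that torus. At the XY fixed point, and at any fixed
$\Upsilon$, the energies of these states above the ground state are
universal multiples of $1/L$. The relative weight of each sector
therefore has a finite and nonzero limit. Charge conjugation exchanges
$w>0$ and $w<0$, so ${\cal S}<1/2$.

For $p_L$ we treat the monopoles as in the RG of a defect
gas~\cite{Kosterlitz}. Neutral groups smaller than $\ell$ renormalize
U(1)-invariant couplings. Their only relevant effect is a shift of the
critical coupling, which is already included in $K_c$. Charges that are
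unpaired at the scale $\ell$ have the running fugacity
\begin{equation}
y(\ell)\sim\ell^{\,3-D_N}.
\end{equation}
A pair at distance $r$ has a weight proportional to the two-point
function $r^{-2D_N}$ of the monopole operator. Summing over the
positions of the two charges, a cell of size $\ell$ contains a pair of
size $\gtrsim\ell$ with probability of order
$\ell^6\ell^{-2D_N}=y(\ell)^2$. There is no term linear in $y$, because
the total charge on the torus vanishes.

The sieve can also fail because of crowding. An isolated neutral group
is erased as soon as $\ell_k$ exceeds its diameter. A charge can
therefore survive up to the scale $\ell$ in two ways. Either there is a
pair of size $\gtrsim\ell$ nearby, or there are two separate groups
nearby, each of which has survived up to a scale $\ell/b$, with $b$
fixed. The probability $u(\ell)$ of a survivor in a cell of size $\ell$
then satisfies
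\begin{equation}
u(\ell)\lesssim y(\ell)^2+C\,u(\ell/b)^2 .
\end{equation}
In a dilute gas the last term is of order $y(\ell)^4$ and can be
dropped. The gas is indeed very dilute, since a monopole needs at least
$N$ units of flux on the faces of one cube. For $N=6$, the measured
fraction of cubes with six units is below $10^{-4}$ at both $K=2.95$ and
$K=3.05$~\cite{ADLT}. At the last step of the sieve the lattice consists
of a bounded number of cells. Thus $p_L=O[y(L)^2]$, as stated in
Eq.~(\ref{static}).

\subsection{Results}
\label{results}

Inserting Eq.~(\ref{static}) in Eq.~(\ref{exact}), we obtain
\begin{equation}
\tau\ge c\,L^{2D_N-4}
\label{tauL}
\end{equation}
at $K_c$, and more generally at any fixed $\Upsilon$. This is
Eq.~(\ref{main}). The exponents are listed in Table~\ref{tab}. They
exceed $2.59$ for all $N\ge5$, by far more than the uncertainty on
$D_N$.

\begin{table}
\begin{tabular}{ccccc}
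\hline\hline
$\;N\;$ & $\;D_N\;$ & $\;2D_N-4\;$ & $\;D_N-1\;$ & $z$ of Ref.~\cite{BPV}\\
\hline
5 & 4.23 & 4.5 & 3.2 & \\
6 & 5.46 & 6.9 & 4.5 & 2.595(35)\\
8 & 8.19 & 12.4 & 7.2 & 2.590(35)\\
\hline\hline
\end{tabular}
\caption{Lower bounds on the exponent of the relaxation time, using the
dimensions (\ref{dims}). The third column refers to the growth with $L$
at the transition, Eq.~(\ref{tauL}). The fourth refers to the growth
with $\xi$ in the confined phase, Eq.~(\ref{tauxi}).}
\label{tab}
\end{table}

The slow mode also couples to the energy, which is the observable used
in Ref.~\cite{BPV}. Let $O=\sum_p{\rm Re}\,\Pi_p$. For the random order,
the Schwarz inequality applied to the generator $\sum_l(1-P_l)$ bounds
the integrated autocorrelation time of $O$:
\begin{equation}
\tau_{\rm int}\ge\frac{{\rm Cov}(O,F)^2}{2\,{\rm Var}(O)\,{\cal E}(F)}.
\end{equation}
We take $F$ from Lemma 2. We have ${\rm Var}(O)\sim L^3$, because the
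specific heat is finite, and ${\rm Cov}(O,f)=\partial s_L/\partial
K\approx-L^{1/\nu}{\cal S}'(\Upsilon)$. Replacing $f$ with $F$ changes
the covariance by $O(L^{3/2}p_L^{1/2})$, which is negligible. Thus,
wherever ${\cal S}'\ne0$,
\begin{equation}
\tau_{\rm int}\ge c\,L^{2D_N-4+\alpha/\nu},\qquad
\alpha/\nu\approx-0.02 .
\end{equation}

There is no conflict with the data of Ref.~\cite{BPV}. Those runs
started from ordered configurations, which have $w=0$, and the quenches
were followed for times of order $L^{2.59}\ll\tau$. Moreover, the other
sectors have a small weight on a cubic lattice at $\Upsilon=0$. The
leading term of Eq.~(\ref{largeq}) corresponds to an energy
$\sqrt{4\pi}\,c_{3/2}N^{3/2}/L$ on the torus. This gives the rough
estimate ${\cal S}(0)\sim e^{-1.2N^{3/2}}$, of order $10^{-8}$ for
$N=6$. The weight grows toward the confined side, however. There the
variance of the flux is set by the stiffness of the dual spins, and
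increases as $\Upsilon^\nu$. Hence ${\cal S}\to1/2$ at large $\Upsilon$,
and a run confined to $w=0$ misses most of the ensemble.

Monopoles also slow down the dynamics in the infinite-volume limit, for
$K<K_c$. The operator $\sum_l(1-E_l)$ is unitarily equivalent to a local
frustration-free Hamiltonian with a unique ground state. If its gap is
$\gamma$, the theorem of Gosset and Huang~\cite{GH-16} states that
connected correlations of bounded observables at distance $d$ are at
most $Ce^{-cd\sqrt\gamma}$. Lemma 3 gives $\tau\ge c/\gamma$. Therefore
$\tau\ge c\,\xi_*^2$ for $L\to\infty$, where $\xi_*$ is the decay length
of the correlations of ${\rm Im}\,\Pi_p$.

This length is much larger than $\xi\sim(K_c-K)^{-\nu}$~\cite{Clock}.
Beyond the scale $\xi$, the dual angle has a stiffness of order $1/\xi$
and a potential of order $y(\xi)\,\xi^{-3}\cos N\theta$. Its squared
mass is thus $\xi_*^{-2}\sim y(\xi)/\xi^2$. Since ${\rm Im}\,\Pi_p$
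couples to $\nabla\theta$, we obtain
\begin{equation}
\tau\ge c\,\xi^{D_N-1}.
\label{tauxi}
\end{equation}
This exponent also exceeds $2.59$ for all $N\ge5$.

\section{A rigorous bound at small monopole fugacity}
\label{rig}

\subsection{Model and statement}

We now remove the scaling input, at the price of making the monopole
fugacity $y$ small. The variables are $n_l\in{\mathbb Z}_N$ and
unrestricted integers $m_p$ with $e^{2\pi im_p/N}=\Pi_p$. Their weight
is
\begin{equation}
\prod_pI_{m_p}(\beta)\prod_xy^{|q_x|},
\label{bessel}
\end{equation}
where $I_m$ is the modified Bessel function and $Nq={\rm div}\,m$. This
${\mathbb Z}_N$ gauge model is dual to the standard clock model for
$y=1$, and to the standard XY model for $y=0$. The dynamics consists of
two local moves, attempted at unit rate and accepted with the Metropolis
rule. The first is $n_l\to n_l\pm1$, with the corresponding unit changes
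of the four adjacent $m_p$. The second is $m_p\to m_p\pm N$. Again
$\tau$ is the inverse gap.

In this section $\langle\cdot\rangle$ refers to the periodic XY model
with weight $\exp[\beta\sum\cos(\theta_x-\theta_{x'})]$ and partition
function $Z_{XY}$. We set $\phi_x=e^{i\theta_x}$ and
\begin{eqnarray}
&&G(x)=\langle\phi_x\bar\phi_0\rangle,\qquad
\Phi_h=L^{-2}\sum_{x_3=h}\phi_x,\nonumber\\
&&\Gamma(h)=\langle\Phi_h\bar\Phi_0\rangle .
\end{eqnarray}
We define a pseudocritical coupling $\beta_L$ as any solution of
\begin{equation}
\beta L\,\Gamma(0)=18N^2 .
\label{betaL}
\end{equation}
A solution exists by continuity. As $L\to\infty$, the left-hand side
tends to zero where $G$ decays exponentially, and to infinity where
there is long-range order. Thus $\beta_L$ locates the XY transition. In
particular, it is bounded away from zero for large $L$.

\medskip\noindent{\bf Theorem 2.} {\em For each $N\ge5$ there are $c>0$
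and $L_0$ such that, for even $L\ge L_0$, $\beta=\beta_L$, and $0<y\le
L^{-5}$,}
\begin{equation}
\tau\ \ge\ \frac{c}{y^2}\,\frac{L^{N-4}}{(\ln L)^N}.
\label{thm2}
\end{equation}

The power of $L$ is that of Eq.~(\ref{tauL}), with $D_N$ replaced by its
free-field value $N/2$. It exceeds $2.59$ for $N\ge7$. The theorem
controls the size dependence of $y^2\tau$ as $y\to0$. It does not cover
fixed $y$ and $L\to\infty$, for which we rely on Sec.~\ref{scaling}.

\subsection{Correlations of the dual model}

We use two known results. The first is the infrared bound~\cite{FSS} on
the Fourier transform of $G$,
\begin{equation}
\widehat G(k)\le\frac{2}{\beta\hat k^2},\qquad
\hat k^2=\sum_\mu4\sin^2\frac{k_\mu}{2},\qquad k\ne0 .
\label{ir}
\end{equation}
The second is the Lee--Yang theorem for plane rotors~\cite{LS-81}: the
average $\langle\exp\sum_x(u_x\phi_x+v_x\bar\phi_x)\rangle$ does not
vanish if all $u_x$ and $v_x$ have positive real parts.

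The latter implies a Gaussian inequality, by a standard
argument~\cite{Gauss}. Let $X$ and $Y$ be linear combinations of the
$\phi_x$ and of the $\bar\phi_x$, respectively, with positive
coefficients. By U(1) symmetry,
\begin{equation}
\langle e^{uX+vY}\rangle=\sum_k\frac{\zeta^k}{(k!)^2}\langle X^kY^k\rangle,
\qquad\zeta=uv .
\end{equation}
This entire function of $\zeta$ has order at most $1/2$, and its zeros
lie on the negative axis. It therefore equals
$\prod_i(1+\zeta/\zeta_i)$ with $\zeta_i>0$. Comparing coefficients, we
find
\begin{equation}
\langle X^kY^k\rangle\le k!\,\langle XY\rangle^k .
\label{gauss}
\end{equation}
By continuity, vanishing coefficients in $X$ and $Y$ are also allowed.

We also need a pointwise bound on $G$. Let $T$ be the symmetric transfer
matrix along $x_3$. It is a positive operator, since $I_m(\beta)>0$. Let
$\widetilde G(k_\perp,h)$ be the Fourier transform of $G$ in the plane
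$x_3=h$. In the eigenbasis of $T$ it is a sum of exponentials in $h$
with nonnegative coefficients. It is also symmetric under $h\to L-h$.
Hence it is nonnegative, and nonincreasing for $0\le h\le L/2$. This
gives $\widetilde G(k_\perp,h)\le\widehat G(k_\perp,0)/h$. We sum over
$k_\perp$, using Eq.~(\ref{ir}) for $k_\perp\ne0$ and Eq.~(\ref{betaL})
for $k_\perp=0$. At $\beta_L$ we obtain
\begin{equation}
G(x)\le\Gamma(0)+\frac{C\ln L}{|x_3|}\le\frac{C'\ln L}{|x_3|},
\quad1\le|x_3|\le\frac L2 .
\label{point}
\end{equation}

\subsection{Weight of the flux sectors}

We next show that the positive-flux sectors have a finite weight. The
argument is a thermal version of the tower-of-states
construction~\cite{Tower}.

Let $\Lambda_Q$ project on the states of U(1) charge $Q$, which is the
flux through a plane. It commutes with $T$, and $\Phi\equiv\Phi_0$
raises $Q$ by one. Define
\begin{equation}
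a_Q=\frac{{\rm Tr}\,(\Lambda_QT^L|\Phi|^2)}{Z_{XY}\,\Gamma(0)}\ge0,
\qquad\sum_Qa_Q=1 .
\end{equation}
The Schwarz inequality for the operators $\Phi\Lambda_QT^{L/2}$ and
$T^{L/2}\Phi\Lambda_Q$ gives
\begin{equation}
\Gamma(L/2)\le\Gamma(0)\sum_Q\sqrt{a_Qa_{Q+1}} .
\end{equation}
On the other hand, Eq.~(\ref{ir}) gives
\begin{equation}
\Gamma(0)-\Gamma(L/2)\le\frac1{\beta L^3}
\sum_{n\ {\rm odd}}\frac1{\sin^2(\pi n/L)}=\frac1{4\beta L},
\end{equation}
where $0<n<L$. With Eq.~(\ref{betaL}), these two inequalities imply
\begin{equation}
\sum_Q(\sqrt{a_Q}-\sqrt{a_{Q+1}})^2\le\eta^2,\qquad\eta=\frac1{6N}.
\end{equation}
It follows that $\sum_Q|a_Q-a_{Q+1}|\le2\eta$. Therefore $a_0\le\eta$,
and the sums of $a_Q$ over any two residue classes modulo $N$ differ by
at most $2\eta$. The sum of $a_Q$ over the nonzero multiples of $N$ is
thus at least $1/N-3\eta=1/(2N)$.

Let $\Lambda$ project on these charges. The Schwarz inequality gives
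\begin{equation}
\left[\frac{\Gamma(0)}{2N}\right]^2\le
\frac{{\rm Tr}\,(\Lambda T^L)}{Z_{XY}}\,\langle|\Phi|^4\rangle .
\end{equation}
By Eq.~(\ref{gauss}), $\langle|\Phi|^4\rangle\le2\Gamma(0)^2$. Hence
${\rm Tr}\,(\Lambda T^L)\ge Z_{XY}/(8N^2)$, and each sign of $Q$ carries
half of this weight.

In the gauge model the two transverse fluxes must also be multiples of
$N$. This constraint is imposed by averaging over $N^2$ twists of the
transverse boundary conditions. Each twisted transfer matrix is positive
and conserves $Q$, so the average is at least $N^{-2}$ times the
untwisted term. We normalize the gauge partition function $Z$ as a sum
over the $m_p$, dropping the constant number of link configurations for
each of them. The monopole-free configurations with positive or negative
flux then have weights
\begin{equation}
Z_+=Z_-\ge Z_{XY}/(16N^4).
\label{zplus}
\end{equation}

\subsection{The bottleneck}

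Consider a given set of $n$ positive and $n$ negative unit charges, at
the points $x_i$ and $x_i'$, counted with multiplicity. By the Fourier
expansion of the XY weight, its contribution to $Z$ is at most
$y^{2n}Z_{XY}{\cal G}$, where
\begin{equation}
{\cal G}=\Big\langle\prod_{i=1}^n\phi_{x_i}^N\bar\phi_{x_i'}^N\Big\rangle\le1 .
\end{equation}
There are at most $L^{6n}$ such sets, and $yL^3\le L^{-2}$. Thus
$Z_+\le Z\le2Z_{XY}$.

Let $w(h)$ now be the bare flux through the plane $h$ divided by $N$,
and let $M=L^{-1}\sum_hw(h)$. We choose a test function $f(M)$ that is
zero for $M\le1/4$, one for $M\ge3/4$, and linear in between. By
Eq.~(\ref{zplus}), ${\rm Var}(f)\ge Z_+Z_-/Z^2\ge c$. Let $B_n$ be the
probability that there are $n$ pairs and that $1/5<M<4/5$. Clearly
$B_0=0$.

The charged layers split the planes into at most $2n$ arcs, on each of
which $w$ is constant. Call an arc long if it has more than $L/(10n^2)$
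planes. Suppose that all long arcs had the same value $w_0$. Since
$|w-w_0|\le n$ on the others, we would have $|M-w_0|\le1/5$, which is
excluded. Hence two long arcs have different values of $w$. They divide
the charges into two groups at vertical distance larger than
$L/(10n^2)$, and one group has positive total charge.

Let $\chi$ be the indicator function of that group, and suppose that
$n\le N+1$. By Eq.~(\ref{point}), the correlation $G$ between the two
groups is at most $\rho=C(\ln L)/L<1$. We apply Eq.~(\ref{gauss}) with
$k=Nn$ and
\begin{equation}
X=\sum_i\rho^{-\chi(x_i)}\phi_{x_i},\qquad
Y=\sum_i\rho^{\,\chi(x_i')}\bar\phi_{x_i'} .
\end{equation}
Each of the $n^2$ terms of $\langle XY\rangle$ is at most one. All
monomials in $X^kY^k$ have nonnegative averages, and the one that
defines ${\cal G}$ has a coefficient of at least $\rho^{-N}$. Therefore
${\cal G}\le k!\,n^{2k}\rho^N$. For $n\ge N+2$ we simply use ${\cal
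G}\le1$; these terms add up to at most $C(yL^3)^4L^{-4N}$. We conclude
that
\begin{equation}
B_1\le C(yL^3)^2\rho^N,\qquad\sum_{n\ge2}B_n\le C(yL^3)^4\rho^N .
\end{equation}

Only the moves $m_p\to m_p\pm N$ on horizontal plaquettes change $M$,
and they change it by $1/L$. If such a move changes $f$, then $|\Delta
f|\le2/L$, and for $L\ge20$ both configurations have $1/5<M<4/5$. If
both have one pair, $p$ must be a face of a charged cube, which leaves
at most eight moves. Otherwise we use detailed balance to count the move
from the configuration with $n\ge2$, where there are at most $2L^3$
moves. The Dirichlet form of $f$ is therefore at most
\begin{equation}
\frac4{L^2}\Big(8B_1+2L^3\sum_{n\ge2}B_n\Big)\le C\,y^2L^4\rho^N ,
\end{equation}
where we used $y^2L^9\le1$. The gap is at most this quantity divided by
${\rm Var}(f)$. This proves Theorem 2. $\Box$

\section{Conclusions}
\label{conclu}

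We have studied the slowest mode of the local relaxational dynamics of
3D ${\mathbb Z}_N$ gauge models with $N\ge5$ on periodic lattices. The
exact inequality (\ref{exact}) bounds the relaxation time in terms of
the equilibrium probability of an unpaired monopole. Combined with
static scaling, it gives $z_*\ge2D_N-4$, which is about $6.9$ for the
${\mathbb Z}_6$ model and $12.4$ for the ${\mathbb Z}_8$ model. Theorem
2 establishes the same mechanism with no scaling assumption when the
monopole fugacity is small.

The conjecture of Ref.~\cite{BPV} therefore cannot hold for the slowest
modes of these models. A perturbation that is irrelevant for the static
behavior sets their longest time scale, because it is the only one that
violates the emergent conservation of the flux. The estimate $z=2.59(3)$
remains the natural candidate for a universal exponent within a flux
sector, and for models without monopoles, such as the IXY model itself.

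The exact value of $z_*$ remains open. The factor $L^2$ in
Eq.~(\ref{exact}) corresponds to ordinary diffusion of a monopole across
the system, and a slower motion would increase $z_*$ further. A
numerical test should be easiest for $N=5$, at large $\Upsilon$ or on
lattices that are shorter in one direction, where the sectors with
nonzero flux have a sizable weight.

\end{document}
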